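# Sharp density bounds and a uniform Harnack inequality for small random perturbations of conservative systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a volume-preserving flow with a proper first integral, perturbed by a hypoelliptic diffusion of strength $\epsilon$. Under additional damping, Lyapunov and boundary-regularity hypotheses, Elesaely, Herzog and Liss bounded the transition density from below on compact sets, uniformly in small $\epsilon$, at some time $t_0/\epsilon$. We remove these hypotheses and prove the lower bound $\exp(-C(\epsilon t+1/(\epsilon t)))$ at every time $t\ge T_*$, where $T_*$ is independent of $\epsilon$. Both terms in the exponent are sharp. We deduce a parabolic Harnack inequality that is uniform in $\epsilon$. We also give a spectral criterion for positivity along energy surfaces at times $o(1/\epsilon)$, which is necessary and sufficient for Langevin dynamics.

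## 1. Introduction

### 1.1 Setting

Let $M$ be a connected smooth manifold without boundary, with a smooth positive measure $m$. An open subset of $\mathbb R^d$ with Lebesgue measure is the main example. Given smooth vector fields $Z,Z_0,\dots,Z_r$, consider
$$dX_t=(Z_0-\epsilon Z)(X_t)\,dt+\sqrt{2\epsilon}\sum_{j=1}^r Z_j(X_t)\circ dB^j_t,\qquad L_\epsilon=Z_0+\epsilon\Big(\sum_{j=1}^rZ_j^2-Z\Big).$$
The process is killed if it explodes, and $P_t$ is its semigroup. We assume only the following.

- **(A1)** $\operatorname{div}_m Z_0=0$.
- **(A2)** There is a smooth $H:M\to[0,\infty)$ with $Z_0H=0$ and all sets $\{H\le R\}$ compact.
- **(A3)** The fields $Z_1,\dots,Z_r$ and the iterated brackets, of length at least two, of $Z_0,\dots,Z_r$ span every tangent space.

The field $Z$ is arbitrary. On a relatively compact open set $U$, (A3) persists for $Z_0-\epsilon Z$ when $\epsilon$ is small. Then $P_t$ has a density $p^\epsilon_t(x,y)$ with respect to $m$ that is smooth on $(0,\infty)\times U\times U$ and solves both Kolmogorov equations [Hö, IK]. We always take $\epsilon$ small enough for this to hold near the compact sets involved.

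### 1.2 Previous results

Bedrossian and Liss [BL] treated polynomial fluid-type models with positive definite damping. They proved uniform bounds on the stationary density and a spectral gap of order $\epsilon$.

For transition densities, the best general result I know is Theorem 2.1 of Elesaely, Herzog and Liss [EHL]. For each large $R$ it gives some $t_0,\lambda>0$, independent of $\epsilon$, such that
$$p^\epsilon_{t_0/\epsilon}(x,y)\ge\lambda\qquad\text{whenever } H(x),H(y)<R. \tag{1.1}$$
Their hypotheses imply (A1)–(A3). They also require:

- $\operatorname{div}Z_j=0$ for all $j$, and $\frac12\|\operatorname{div}Z\|_\infty<\inf\operatorname{div}Z$;
- global Lyapunov-type inequalities for $H$, and an integrability condition on $e^{-\eta H}$;
- an exhaustion by domains whose boundaries are regular for the process and for its drift reversal.

In [EHL, Remark 1.1] they ask whether, for Langevin dynamics, the density relaxes to a function of $H$ and becomes positive along level sets at times $o(1/\epsilon)$.

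Harnack-type inequalities for general Hörmander operators are known (see [DH]), but with constants that depend on a lower bound for the diffusion coefficient. Fast relaxation in $L^2$ under a large drift was characterized in [CKRZ]; see also [SW]. Those works assume a self-adjoint dissipation with discrete spectrum, which excludes Langevin dynamics. Averaging theory [FW] describes the law of $H(X_{t/\epsilon})$, rather than the density of $X$.

### 1.3 New results

**Theorem 1.** Assume (A1)–(A3). Let $K\subset M$ be compact, and let $F$ be smooth with $Z_0F=0$, for instance $F=H$. There are $\epsilon_0,T_*,C,N>0$ such that, for all $\epsilon\le\epsilon_0$ and $x,y\in K$,
$$p_t^\epsilon(x,y)\ \ge\ \exp\Big(-C\Big(\epsilon t+\frac1{\epsilon t}\Big)\Big)\qquad\text{for all }t\ge T_*, \tag{1.2}$$
$$p_t^\epsilon(x,y)\ \le\ C\big(1+(\epsilon t)^{-N}\big)\exp\Big(-\frac{|F(x)-F(y)|^2}{C\epsilon t}\Big)\qquad\text{for all }t>0. \tag{1.3}$$

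In particular, (1.1) holds for **every** $t_0>0$, with $\lambda=e^{-C(t_0+1/t_0)}$, once $\epsilon\le\min(\epsilon_0,t_0/T_*)$. The bound covers the large deviation scale $t\asymp1$, the averaging scale $t\asymp1/\epsilon$, and every scale between them.

None of the three additional hypotheses of [EHL] is needed. Friction may be absent, nonlinear or of either sign, and the noise may act on undamped modes.

**Theorem 2 (Harnack inequality).** Assume (A1)–(A3). Let $K$ be compact and $b\in C^\infty(M)$. There are $\epsilon_0,T_*,C>0$ such that, for $\epsilon\le\epsilon_0$ and $T\ge T_*$, every smooth solution $u\ge0$ of $\partial_tu=L_\epsilon u+\epsilon bu$ on $(0,2T]\times M$ satisfies
$$\sup_Ku(T,\cdot)\le\exp\Big(C\Big(\epsilon T+\frac1{\epsilon T}\Big)\Big)\inf_Ku(2T,\cdot).$$

The forward equation has the same form, with $-Z_0$ in place of $Z_0$. Taking $T=1/\epsilon$ shows that every smooth invariant density $f_\epsilon$, integrable or not, satisfies $\sup_Kf_\epsilon\le C\inf_Kf_\epsilon$ uniformly in small $\epsilon$.

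For the last result, let $J$ be an open interval of regular values of $H$, and let $\Omega$ be a connected component of $H^{-1}(J)$. Then $H:\Omega\to J$ is a proper submersion. Write $\rho(h)\,dh$ for the image of $m|_\Omega$ under $H$, and $\langle f\rangle(h)$ for the conditional mean of $f$ on $\Omega\cap\{H=h\}$. Put $a=\langle\sum_{j\ge1}(Z_jH)^2\rangle$. We have $a>0$, since otherwise $Z_0,\dots,Z_r$ would all be tangent to a level set, contradicting (A3). Define
$$\Gamma_\theta(x,y)=\frac{1}{\rho(H(y))\sqrt{4\pi a(H(x))\theta}}\exp\Big(-\frac{(H(y)-H(x))^2}{4a(H(x))\theta}\Big).$$

**Theorem 3 (energy surfaces).** Assume (A1)–(A3), and consider the following statements.

**(a)** Every bounded, compactly supported $f:\Omega\to\mathbb C$ with $Z_1f,\dots,Z_rf\in L^2$ and $Z_0f=i\omega f$ for some $\omega\in\mathbb R$ is a.e. a function of $H$.

**(b)** There are $\theta_\epsilon\to0$ such that $\sqrt{\theta_\epsilon}\,\big(p^\epsilon_{\theta_\epsilon/\epsilon}-\Gamma_{\theta_\epsilon}\big)\to0$ locally uniformly on $\Omega\times\Omega$.

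**(c)** There are $\theta_\epsilon\to0$ such that, for every compact $K\subset\Omega$,
$$\liminf_{\epsilon\to0}\ \inf\big\{p^\epsilon_{\theta_\epsilon/\epsilon}(x,y):\ x,y\in K,\ |H(x)-H(y)|\le\sqrt{\theta_\epsilon}\big\}>0 .$$

Then (a) ⇒ (b) ⇒ (c). If $Z=\sum_{j\ge1}b_jZ_j$ with smooth functions $b_j$, the three statements are equivalent.

The last condition holds for the Langevin dynamics and oscillator chains of [EHL], at arbitrary temperatures. So Theorem 3 answers their question by a criterion on the unperturbed flow. The width $\sqrt{\theta_\epsilon}$ is the size of the energy fluctuations at time $\theta_\epsilon/\epsilon$.

Condition (a) holds if the flow is weakly mixing on almost every level. It also holds for $H=v^2/2+x^4$. There the period is strictly monotone in the energy, so an eigenfunction with $\omega\ne0$ vanishes off countably many levels. Condition (a) fails for the harmonic oscillator, because of the eigenfunctions $\varphi(H)(v+ix)$.

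The proofs use compactness, so they do not give explicit constants or a rate for $\theta_\epsilon$.

### 1.4 Sharpness

1. If $H(x)\ne H(y)$, then (1.2) and (1.3) give $-\log p^\epsilon_t(x,y)\asymp1/(\epsilon t)$ whenever $t\ge T_*$ and $\epsilon t$ is small. So this term is sharp for every system with nonconstant $H$.

2. The term $\epsilon t$ is needed. For $M=\mathbb R$, $Z_0=0$ and $Z=Z_1=\partial_x$, we have $p^\epsilon_t(0,0)=(4\pi\epsilon t)^{-1/2}e^{-\epsilon t/4}$.

3. Both restrictions $t\ge T_*$ and $\epsilon\le\epsilon_0$ are needed. On $\mathbb R^2$ take
$$H=\tfrac12x^2+\sqrt{1+v^2},\quad Z_0=\frac{v}{\sqrt{1+v^2}}\partial_x-x\partial_v,\quad Z=x\partial_x+v\partial_v,\quad Z_1=\partial_v.$$
A path started at the origin satisfies $|x_t|\le\min(t,1/\epsilon)$.

The third example satisfies the hypotheses of [EHL], with $\eta=1$ and the squares $\{|x|+|v|<n\}$ as regular domains. So (1.1), which is stated there for all $\epsilon\in(0,1)$, must in general also be restricted to small $\epsilon$. That is the range covered by the proof in [EHL, §8].

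### 1.5 Method

We work in the original time variable, in which Hörmander's inequality is uniform in $\epsilon$ in both space and time. A long time interval is cut into windows of fixed length. A suitably normalized logarithm of the density is nearly constant on most windows. A mean value inequality for the power $-\epsilon t$ of the density, with a uniform constant, then gives the pointwise bound.

Several ingredients are borrowed. Small powers and logarithms come from Moser [Mo]. Invariant cutoffs and the uniform Hörmander inequality come from [BL, EHL]. The compactness argument and the comparison with an auxiliary equation follow ideas in [GIMV, BL, DH]. Section 5 is a balayage argument in the spirit of [BBK]. Condition (a) is modelled on [CKRZ].

## 2. Hypoelliptic estimates

Write $\nabla f=(Z_1f,\dots,Z_rf)$, $\Delta=\sum_{j\ge1}Z_j^2$ and $D=\Delta-Z$. Integrals over $M$ and adjoints refer to $m$. Then $D^*=\Delta+V+c$ for a smooth vector field $V$ and a smooth function $c$. Set
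$$Y=\partial_t+Z_0-\epsilon V,\qquad \mathcal A=Y-\epsilon\Delta .$$
By (A1), the forward equation for $u=p^\epsilon_t(x,\cdot)$ is $\mathcal Au=\epsilon cu$. Throughout, $\epsilon\le1$ and constants do not depend on $\epsilon$.

An *invariant cutoff* is a function $\chi\in C_c^\infty(M;[0,1])$ with $Z_0\chi=0$. For every compact $K$ there is one with $\chi=1$ on $K$ and $\{\chi>0\}$ connected. To construct it, enlarge $K$ to a compact connected set and choose a regular value $R>\max_KH$. Take $\chi=\varphi(H)$ on the component of $\{H<R\}$ containing $K$, and $\chi=0$ elsewhere. Here $\varphi$ is smooth, equals $1$ on $H(K)$, and is positive exactly on $(-\infty,R)$.

We use three identities:
$$\mathcal A\phi(u)=\phi'(u)\mathcal Au-\epsilon\phi''(u)|\nabla u|^2, \tag{2.1}$$
$$Y(\zeta f)=\zeta\mathcal Af+f(Y\zeta+\epsilon\Delta\zeta)+\epsilon\sum_{j\ge1}Z_j(\zeta Z_jf-fZ_j\zeta), \tag{2.2}$$
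$$\frac d{dt}\int\zeta f=\int\zeta\mathcal Af+\int f\big(\partial_t\zeta+\epsilon(\Delta+V)^*\zeta\big). \tag{2.3}$$
In (2.3), $\zeta$ has compact spatial support and $Z_0\zeta=0$.

For functions $f,F_0,\dots,F_r$ on $\mathbb R\times M$, put
$$\mathcal R=Yf-F_0-\sum_{j\ge1}Z_jF_j,\qquad \mathcal N=\|f\|_2+\|\nabla f\|_2+\sum_{j\ge0}\|F_j\|_2 .$$
Let $\|\cdot\|_{(\sigma)}$ denote the $L^2$ Sobolev norm of order $\sigma$. Our main external input is the following.

**Hörmander's inequality.** For compact $K\subset M$ there are $\sigma,C,\epsilon_0>0$ with this property. If $\epsilon\le\epsilon_0$, the functions $f,F_j\in C_c^\infty((0,3)\times M)$ have spatial support in $K$, and $\mathcal R=0$, then the space-time norm satisfies
$$\|f\|_{(\sigma)}\le C\mathcal N. \tag{2.4}$$

This is the estimate $\|f\|_{(\sigma)}\le C(|||f|||+|||X_0f|||_*)$ of [Hö], where $|||f|||=\|f\|_2+\sum_{j\ge1}\|X_jf\|_2$ and $|||\cdot|||_*$ is the dual norm. Its constants are uniform over families of fields that are bounded in $C^\infty$ and whose brackets of a fixed length span uniformly. This uniformity is proved in [BL] and restated in [EHL, Theorem 6.3]. We apply it in finitely many charts of $\mathbb R\times M$, with $X_0=Y$ and $X_j=Z_j$. By (A3) the brackets span at $\epsilon=0$, hence uniformly for small $\epsilon$. The same holds with $(Z_0,V)$ replaced by $(-Z_0,-V)$.

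**An auxiliary equation.** Fix $K$, and choose $\beta\in C_c^\infty(M)$ equal to $1$ on an open neighbourhood $U$ of $K$. The operator $\sum_{j\ge1}(\beta Z_j)^2-\beta(Z_0-\epsilon V)$ has smooth compactly supported coefficients. It generates a Markov semigroup $S_t$ that preserves $C_c^\infty(M)$.

For $g\in C_c^\infty((0,3)\times M)$ define $\mathcal Gg(t)=\int_0^tS_{t-s}g(s)\,ds$. Then $(Y-\Delta)\mathcal Gg=g$ on $(0,3)\times U$. The following hold for such test functions with spatial support in $K$.

- **(G1)** $\mathcal G$ preserves order, $\|\mathcal Gg\|_1\le C\|g\|_1$, and $\mathcal G(Y-\Delta)f=f$.
- **(G2)** If $g=G_0+\sum_{j\ge1}Z_jG_j$ and $\zeta\in C_c^\infty((0,3)\times U)$, then $\|\zeta\mathcal Gg\|_{(\sigma)}\le C_\zeta\sum_j\|G_j\|_2$.

For the $L^1$ bound with $g\ge0$, integrate the equation over $M$ and use Gronwall's inequality. For general $g$, dominate $|g|$ by smooth functions. The last identity in (G1) is uniqueness for the Cauchy problem.

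For (G2), put $w=\mathcal Gg$. Multiplying its equation by $w$ and using Gronwall's inequality gives $\|w\|_2+\|\beta\nabla w\|_2\le C\sum_j\|G_j\|_2$. Now apply (2.4), on $\overline U$, to
$$Y(\zeta w)=\zeta G_0+wY\zeta-\sum_{j\ge1}(Z_j\zeta)(Z_jw+G_j)+\sum_{j\ge1}Z_j\big(\zeta(Z_jw+G_j)\big).$$

**Lemma 2.1.** For compact $K$ there are $\sigma>0$, $q>2$ and $C$ such that the following hold for small $\epsilon$ and all $f,F_j\in C_c^\infty(\mathbb R\times M)$ with spatial support in $K$.

1. If $\mathcal R=0$, then $\int_{\mathbb R}\|f(t)\|_{(\sigma)}^2\,dt\le C\mathcal N^2$.
2. If $f\ge0$, and either $\mathcal R\le0$ everywhere or $\mathcal R\ge0$ everywhere, then $\int_{\mathbb R}\|f(t)\|_q^2\,dt\le C\mathcal N^2$.

*Proof.* Choose a smooth $\psi\ge0$ supported in $[\frac12,\frac52]$ with $\sum_{n\in\mathbb Z}\psi(t-n)^2=1$. Multiplication by $\psi(t-n)$ preserves the hypotheses, after adding $\psi'(t-n)f$ to the new $F_0$. Summing over $n$ reduces the lemma to functions supported in $[\frac12,\frac52]\times K$. Part 1 then follows from (2.4).

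For part 2, the time reversal $t\mapsto3-t$ lets us assume $\mathcal R\le0$. Then
$$(Y-\Delta)f\le g:=F_0+\sum_{j\ge1}Z_j(F_j-Z_jf).$$
By (G1), $0\le f\le\zeta\mathcal Gg$ for a fixed cutoff $\zeta\ge0$ equal to $1$ on $[\frac12,\frac52]\times K$. By (G2) and Sobolev embedding, $\|f\|_{L^q((0,3)\times M)}\le C\mathcal N$ for some $q>2$. Hölder's inequality in $t$ finishes the proof. ∎

**Lemma 2.2.** Let $\chi$ be an invariant cutoff with $O=\{\chi>0\}$ connected. For each $\eta>0$ there is $\delta>0$ with the following property. Suppose $\epsilon\le\delta$, the function $g$ is smooth on $(0,3)\times O$ with $0\le g\le2$, and
$$\int_0^3\!\!\int\chi\,\big(|\nabla g|^2+|\mathcal Ag|\big)\le\delta.$$
Then $\|g-\alpha\|_{L^1((0,3)\times O)}\le\eta$ for some constant $\alpha$.

*Proof.* Suppose there are counterexamples $(\epsilon_n,g_n)$ with $\delta=1/n$. Fix $\zeta\in C_c^\infty((0,3)\times O)$. By (2.2),
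$$(Y-\Delta)(\zeta g_n)=\zeta\mathcal Ag_n+G_0+\sum_{j\ge1}Z_jG_j,$$
where
$$G_0=g_n(Y\zeta+\epsilon_n\Delta\zeta),\qquad G_j=\epsilon_n(\zeta Z_jg_n-g_nZ_j\zeta)-Z_j(\zeta g_n).$$
These functions are bounded in $L^2$, and $\zeta\mathcal Ag_n\to0$ in $L^1$. Apply $\zeta\mathcal G$ to the equation. By (G1) and (G2), $\zeta^2g_n$ is the sum of a sequence tending to $0$ in $L^1$ and a sequence bounded in $\|\cdot\|_{(\sigma)}$.

Thus $(g_n)$ is precompact in $L^1_{\rm loc}$. Being uniformly bounded, it is precompact in $L^1((0,3)\times O)$. Any limit $g$ satisfies $\nabla g=0$ and $(\partial_t+Z_0)g=0$ in distributions. All brackets of these fields then annihilate $g$. By (A3) and connectedness $g$ is constant, a contradiction. ∎

## 3. A mean value inequality and the upper bound

Fix a compact set $K_*$. Let $q$ be given by Lemma 2.1 for $K_*$, and put $\kappa=2-2/q>1$. Call $p\in\mathbb R$ *admissible* if $|p|=\kappa^{n+1/2}$ for some $n\in\mathbb Z$. Admissible numbers stay a fixed distance from $1$. For $T>0$ write
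$$\theta=\epsilon T,\qquad d\nu=T^{-1}\,dt\,dm .$$

**Proposition 3.1.** Fix a bounded open interval $I$ and $\tau\in I$. There are $C,N$, depending only on $K_*$, $I$, $\tau$ and the system, such that the following holds for small $\epsilon$ and $\theta\le1$.

Let $\chi$ be an invariant cutoff supported in $K_*$, and let $Q=(TI)\times\{\chi>0\}$. Let $u>0$ be smooth on $Q$, let $p$ be admissible, and let $\lambda\ge0$. Assume either that $|\mathcal Au|\le\epsilon\lambda u$, or that $p\ge2$ and $\mathcal Au\le\epsilon\lambda u$. Then
$$\sup_{\{\chi=1\}}u(\tau T,\cdot)^p\le CB^N\int_Qu^p\,d\nu,\qquad B=1+\frac{|p|}\theta+|p|\lambda+\frac1T+\|\chi\|_{C^2}.$$

For fixed $\chi$ and $\lambda$, the quantity $B$ is bounded when $|p|\le\theta$ and $T\ge1$. This is what produces the sharp exponent in (1.2).

*Proof.* Choose $\zeta_k=\psi_k(t/T)\varphi_k(\chi)\in C_c^\infty(Q;[0,1])$, $k\ge0$, such that:

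- $\zeta_k=1$ on $Q_{k+1}$, where $Q_k=\operatorname{supp}\zeta_k$;
- $\zeta_k=1$ on $(TI')\times\{\chi>\frac12\}$, for a fixed open interval $I'\ni\tau$;
- the first two derivatives of $\psi_k$ and $\varphi_k$ are at most $C4^k$ in absolute value.

Then $Z_0\zeta_k=0$. Put $p_k=\kappa^kp$ and $J_k=\int_{Q_k}u^{p_k}d\nu$. Fix $k$, and write $\zeta=\zeta_k$ and $f=u^{p_k/2}$. In this proof $\lesssim$ hides a factor $C^{k+1}B^C$.

First suppose $\mathcal Au=\epsilon bu$ with $|b|\le\lambda$. By (2.1), with $\gamma_k=4(p_k-1)/p_k$,
$$\mathcal A(f^2)=\epsilon p_kbf^2-\epsilon\gamma_k|\nabla f|^2,\qquad \mathcal Af=\frac{\epsilon p_kb}2f-\epsilon\,\frac{p_k-2}{p_k}\,\frac{|\nabla f|^2}f. \tag{3.1}$$
By (2.3),
$$\frac d{dt}\int\zeta^2f^2+\epsilon\gamma_k\int\zeta^2|\nabla f|^2=\int f^2\big[\partial_t(\zeta^2)+\epsilon(\Delta+V)^*(\zeta^2)+\epsilon p_kb\zeta^2\big]. \tag{3.2}$$
Since $\epsilon\le1/T$, the bracket is $\lesssim1/T$ in absolute value. Integrate from the left end of the time interval if $\gamma_k>0$, and from the right end if $\gamma_k<0$. Using $1/|\gamma_k|\le C|p_k|$, we obtain
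$$\sup_t\|\zeta f(t)\|_2^2\lesssim J_k,\qquad \int\zeta^2|\nabla f|^2d\nu\lesssim\frac{J_k}{\theta|\gamma_k|}\lesssim J_k. \tag{3.3}$$

Insert the second formula of (3.1) into (2.2). The term containing $|\nabla f|^2/f$ has one sign. So Lemma 2.1(2) applies to $\zeta f$, with
$$F_0=f\big(Y\zeta+\epsilon\Delta\zeta+\tfrac12\epsilon p_kb\zeta\big),\qquad F_j=\epsilon(\zeta Z_jf-fZ_j\zeta).$$
Together with (3.3), it gives $T^{-1}\int\|\zeta f(t)\|_q^2\,dt\lesssim J_k$. Hölder's inequality gives $\int|w|^{2\kappa}\le\|w\|_q^2\|w\|_2^{2(\kappa-1)}$, and therefore
$$J_{k+1}\le C^{k+1}B^CJ_k^\kappa .$$
Since $\sum_k(k+1)\kappa^{-k}<\infty$, iteration yields $\|u^p\|_{L^{\kappa^k}(Q_k,\nu)}\le CB^NJ_0$ for all $k$. Let $k\to\infty$.

If $p\ge2$ and only $\mathcal Au\le\epsilon\lambda u$ is assumed, then (3.1) and (3.2) hold with $b=\lambda$ and with $\le$ in place of equality. Since $\gamma_k>0$ and $p_k\ge2$, the same argument applies. ∎

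If $u\ge0$ solves the forward equation and $s>0$, then $|\mathcal A(u+s)|\le\epsilon\lambda(u+s)$ with $\lambda=\sup_{K_*}|c|$. So the proposition applies to $u+s$. For $p>0$ it applies to $u$ itself, on letting $s\to0$.

**Proof of (1.3).** Take an invariant cutoff $\chi_0$ equal to $1$ on $K$, and let $K_*=\operatorname{supp}\chi_0$. Replacing $F$ by $\chi_0F$, we may assume that $F$ has compact support. Fix $x,y\in K$ and put $u(t,\cdot)=p_t^\epsilon(x,\cdot)$.

Suppose $\theta=\epsilon T\le1$. Let $\chi$ be an invariant cutoff supported in $K_*$ with $\chi(y)=1$ and $\|\chi\|_{C^2}\le C/\theta$. Apply Proposition 3.1 with $p=\kappa^{-1/2}<1$, $I=(\frac12,2)$ and $\tau=1$. Here $B\le C/\theta$. After Hölder's inequality and a change of $N$,
$$p^\epsilon_T(x,y)\le C\theta^{-N}\sup_{T/2\le t\le2T}\mathbb P_x\big(\chi(X_t)>0\big). \tag{3.4}$$

Let $d=|F(x)-F(y)|$. If $d^2\le\theta$, the choice $\chi=\chi_0$ proves (1.3).

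If $d^2>\theta$, take $\chi=\chi_0\,\varphi((F-F(y))/d)$, where $\varphi$ is a fixed cutoff supported in $(-\frac12,\frac12)$ with $\varphi(0)=1$. Since $Z_0F=0$, we have $L_\epsilon e^{sF}\le C\epsilon(1+s^2)e^{sF}$ for all real $s$. Hence $P_te^{sF}\le e^{C\epsilon t(1+s^2)}e^{sF}$. By Chernoff's bound,
$$\mathbb P_x\big(|F(X_t)-F(x)|\ge d/2\big)\le Ce^{-d^2/(C\theta)}\qquad(t\le2T).$$
With (3.4), this proves (1.3) for $\epsilon t\le1$.

If $\epsilon t>1$, apply the argument for (3.4) to $u(\cdot+t-1/\epsilon,\cdot)$ with $T=1/\epsilon$ and $\chi=\chi_0$. It gives $p_t^\epsilon(x,y)\le C$, which suffices because $F$ is bounded. ∎

## 4. The lower bound

We prove (1.2). Enlarge $K$ so that $m(K)>0$. Choose invariant cutoffs $\chi_1,\chi_2,\chi$ such that $\chi_1=1$ on $K$, $\chi_2=1$ on $\operatorname{supp}\chi_1$, $\chi=1$ on $\operatorname{supp}\chi_2$, and $O=\{\chi>0\}$ is connected. Let $K_*=\overline O$.

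Fix $x\in K$ and put $u(t,\cdot)=p^\epsilon_t(x,\cdot)$. Until Step 5, assume $T\ge1$ and $\theta=\epsilon T\le\theta_0$, where $\theta_0\le1$ is fixed in Steps 1 and 2. Choose an admissible $p\in(\theta/\kappa,\theta]$. By (1.3) on $K_*$,
$$u\le e^{C_1/\theta},\quad\text{and hence}\quad u^p\le e^{C_1},\qquad\text{on }[T/8,2T]\times K_*. \tag{4.1}$$
The constants $c_i$, $C_i$ and $\mu$ below are independent of $x$, $\epsilon$, $T$, $\theta_0$, and of the parameter $A$ introduced in Step 2.

**Step 1: a lower bound on a set of fixed measure.** Dynkin's formula and $Z_0\chi_1=0$ give $\int\chi_1u(t)\ge1-C\epsilon t$. Take $\theta_0$ so small that this is at least $\frac12$ at $t=T/4$. Then, for a fixed $c_1\in(0,1]$, we have $u(T/4,\cdot)\ge c_1$ at some point of $\operatorname{supp}\chi_1$. At that point also $u^p\ge c_1$.

Apply Proposition 3.1 with $\chi_2$, $I=(\frac18,\frac12)$ and $\tau=\frac14$. Since $B\le C$, there is $t_1\in(T/8,T/2)$ with
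$$\int_{\{\chi_2>0\}}u(t_1,\cdot)^p\ge c_2>0 .$$
By (4.1), the set $E=\{\chi_2>0\}\cap\{u(t_1,\cdot)^p\ge c_2/(2m(O))\}$ has measure at least $\mu:=c_2e^{-C_1}/2$. Since $p>\theta/\kappa$,
$$m(E)\ge\mu,\qquad u(t_1,\cdot)\ge e^{-C_2/\theta}\ \text{ on }E. \tag{4.2}$$

**Step 2: the logarithm.** Let $A\ge2\max(1,C_1,C_2)$ and set
$$\Lambda=A/\theta,\qquad W=1+e^\Lambda u,\qquad g=\Lambda^{-1}\log W .$$
By (4.1), $0\le g\le2$ on $[T/8,2T]\times K_*$. By (4.2), $g(t_1,\cdot)\ge\frac12$ on $E$.

We have $\mathcal AW=\epsilon bW$ with $|b|\le\sup_{K_*}|c|$. So (2.1) gives
$$\mathcal Ag=\epsilon\Lambda|\nabla g|^2+\epsilon b/\Lambda . \tag{4.3}$$
Let $G(t)=\int\chi g(t)$. By (2.3) and (4.3),
$$\Big|G'(t)-\epsilon\Lambda\int\chi|\nabla g|^2\Big|\le C_3\epsilon\qquad(T/8\le t\le2T). \tag{4.4}$$
Also $G(t_1)\ge\mu/2$. Decrease $\theta_0$ so that $2C_3\theta_0\le\mu/4$. Then
$$G(t)\ge\mu/4\qquad(T/2\le t\le2T). \tag{4.5}$$

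Since $0\le G\le2m(O)$, integrating (4.4) gives $\epsilon\Lambda\int_{T/2}^{2T}\int\chi|\nabla g|^2\le2m(O)+2C_3$. Using $\epsilon\Lambda=A/T$ and (4.3), we conclude that
$$\int_{T/2}^{2T}\!\!\int\chi\big(|\nabla g|^2+|\mathcal Ag|\big)\le C_4\Big(\frac TA+1\Big). \tag{4.6}$$

**Step 3: $g$ is bounded below on most of the cylinder.** Let $0<\eta\le\mu/4$. Take $\delta$ from Lemma 2.2 and assume $\epsilon\le\delta$. Divide $(T/2,2T)$ into at most $T/2$ windows of length $3$ and a remainder of length less than $3$.

Call a window *bad* if its contribution to the left side of (4.6) exceeds $\delta$. There are at most $C_4\delta^{-1}(T/A+1)$ bad windows.

On any other window $I_0$, Lemma 2.2 gives a constant $\alpha$ with $\|g-\alpha\|_{L^1(I_0\times O)}\le\eta$. By (4.5),
$$\frac{3\mu}4\le\int_{I_0}G\,dt\le3\alpha\int\chi+\eta .$$
Hence $\alpha\ge2c_3$, where $c_3=\mu/(12m(O))$. So the part of $I_0\times O$ where $g<c_3$ has $dt\,dm$-measure at most $\eta/c_3$. Summing over the windows, with $Q=(T/2,2T)\times O$,
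$$\nu\big(Q\cap\{g<c_3\}\big)\le\frac\eta{2c_3}+3m(O)\Big[\frac{C_4}\delta\Big(\frac1A+\frac1T\Big)+\frac1T\Big]. \tag{4.7}$$

**Step 4: the pointwise bound.** Apply Proposition 3.1 to $W$ with exponent $-p$, cutoff $\chi$, $I=(\frac12,2)$ and $\tau=1$. Again $B\le C$, independently of $A$. Since $W^{-p}=e^{-p\Lambda g}\le e^{-Ag/\kappa}$, for every $y\in K$ we get
$$W(T,y)^{-p}\le C_5\Big[\nu\big(Q\cap\{g<c_3\}\big)+\tfrac32m(O)\,e^{-Ac_3/\kappa}\Big].$$
First choose $\eta$ small, which fixes $\delta$. Then choose $A$ and $T_*\ge1$ large. By (4.7), we can make the right side at most $\frac12$ for all $T\ge T_*$. Then $W(T,y)\ge2^{1/p}\ge2$, that is,
$$p^\epsilon_T(x,y)\ge e^{-A/(\epsilon T)}\qquad(x,y\in K,\ \ T_*\le T\le\theta_0/\epsilon). \tag{4.8}$$

**Step 5: longer times.** Take $\epsilon_0\le\theta_0/(2T_*)$. If $\epsilon t>\theta_0$, put $n=\lceil\epsilon t/\theta_0\rceil$ and $T=t/n$. Then $\theta_0/2\le\epsilon T\le\theta_0$ and $T\ge T_*$. The Chapman–Kolmogorov equation and (4.8) give
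$$p_t^\epsilon(x,y)\ge m(K)^{n-1}e^{-2An/\theta_0}\ge e^{-C\epsilon t}.$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $\theta=\epsilon T$, and choose $R$ with $K\subset\{H\le R\}$. For large $R'$, the set $\{H\le R+2\}$ lies in a single component $O$ of $\{H<R'\}$. The manifold $O$ satisfies (A1)–(A3), with first integral $1/(R'-H)$. So Theorem 1 applies to the density $p^O$ of the process killed on leaving $O$, with compact set $\{H\le R+2\}$ and $F=H$.

For $(t,x)\in(T/4,2T]\times O$, consider the path $s\mapsto(t-s,X_s)$ with $X_0=x$. Let $\tau$ be its exit time from $(T/4,2T]\times O$, and let $\xi=u(t-\tau,X_\tau)$. The Feynman–Kac formula gives
$$e^{-C\theta}\,\mathbb E_{t,x}\xi\le u(t,x)\le e^{C\theta}\,\mathbb E_{t,x}\xi . \tag{5.1}$$

Define the open set
$$S=\{(s,y):\ T/4<s<T,\ H(y)<R+2\}\setminus\{(s,y):\ s\ge T/2,\ H(y)\le R+1\}.$$
Let $\ell_s$ be the time the path spends in $S$ up to time $s$. Then
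$$1-e^{-n\ell_\tau}=\int_0^\tau n\,\mathbf 1_S(t-s,X_s)\,e^{-n(\ell_\tau-\ell_s)}\,ds .$$
For $t\in\{T,2T\}$, the Markov property therefore gives
$$u_n(t,x):=\mathbb E_{t,x}\big[\xi(1-e^{-n\ell_\tau})\big]=\iint_Sp^O_{t-s}(x,y)\,\phi_n(s,y)\,ds\,dm(y),$$
where $\phi_n(s,y)=n\,\mathbb E_{s,y}[\xi e^{-n\ell_\tau}]\ge0$ does not depend on $(t,x)$.

Let $x,x'\in K$ and $(s,y)\in S$. Either $T-s>T/2$ or $H(y)-H(x)>1$. In both cases (1.3) gives $p^O_{T-s}(x,y)\le C(1+\theta^{-N})$. Since $T\le2T-s\le2T$, (1.2) gives $p^O_{2T-s}(x',y)\ge e^{-C(\theta+1/\theta)}$. Hence
$$u_n(T,x)\le e^{C(\theta+1/\theta)}u_n(2T,x')\le e^{C(\theta+1/\theta)}\,\mathbb E_{2T,x'}\xi .$$

By continuity, every path started at $(T,x)$ enters the open set $S$ before time $\tau$. So $\ell_\tau>0$ almost surely, and $u_n(T,x)\to\mathbb E_{T,x}\xi$ as $n\to\infty$. Now (5.1) proves the theorem. ∎

## 6. Proof of Theorem 3

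Let $\Pi f=\langle f\rangle\circ H$. This is the orthogonal projection of $L^2(\Omega)$ onto the functions of $H$. For $\varphi\in C_c^\infty(J)$, we extend $\varphi(H)|_\Omega$ by zero to $M$. The $L^2$ inner product is written $(\cdot,\cdot)$.

The implication (b) ⇒ (c) holds because $\Gamma_\theta\ge\theta^{-1/2}/C$ on the set appearing in (c).

### 6.1 (a) implies (b)

It suffices to prove that for each compact $K\subset\Omega$ there is $C_K$ such that, for every fixed $\theta\in(0,1]$,
$$\limsup_{\epsilon\to0}\ \sup_{K\times K}\big|p^\epsilon_{\theta/\epsilon}-\Gamma_\theta\big|\le C_K\theta^{-1/4}. \tag{6.1}$$
Indeed, (b) then follows by exhausting $\Omega$ with compact sets and letting $\theta_\epsilon\to0$ slowly enough.

Take any $\epsilon_n\to0$ and any $x_n\to x_0$ in $K$. Put $u_n(s,y)=p^{\epsilon_n}_{s/\epsilon_n}(x_n,y)$. We pass to subsequences freely. By (1.3), $u_n$ is locally bounded on $(0,\infty)\times\Omega$, uniformly for large $n$. By the energy identity (3.2) with exponent $2$, $\nabla u_n$ is bounded in $L^2_{\rm loc}(ds\,dm)$.

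**Step 1: the densities are asymptotically functions of $H$.** Fix a compact interval $I\subset(0,\infty)$ and a cutoff $\chi=\varphi(H)$ with $\varphi\in C_c^\infty(J;[0,1])$. Let $f_n(s)=\chi u_n(s)$.

Apply (2.2) and Lemma 2.1(1) to the density in the original time variable, with $\zeta=\psi(\epsilon_nt)\chi$, where $\psi\in C_c^\infty(0,\infty)$ equals $1$ on $I$. Here $\mathcal N^2\le C/\epsilon_n$, so
$$\int_I\big(\|f_n(s)\|_{(\sigma)}^2+\|\nabla f_n(s)\|_2^2\big)\,ds\le C. \tag{6.2}$$
For $\phi\in C_c^\infty(\Omega)$, the forward equation gives
$$\frac d{ds}(f_n,\phi)=\epsilon_n^{-1}(f_n,Z_0\phi)+(u_n,D(\chi\phi)), \tag{6.3}$$
and the last term is bounded.

Let $\pi_n$ be the law of $f_n(s)\in L^2(\Omega)$ when $s$ is uniformly distributed on $I$. These laws are carried by the closed bounded set $\{|f|\le C\chi\}$. By (6.2) and Rellich's theorem they are tight, so we may assume $\pi_n\to\pi$ weakly. By lower semicontinuity, $\int\|\nabla f\|_2^2\,d\pi<\infty$. Define the nonnegative trace class operator
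$$\mathcal C\phi=\int(\phi,f)\,f\,d\pi(f).$$
Every function $e$ in its range is bounded and compactly supported, and satisfies $\nabla e\in L^2$.

For test functions $\phi_1,\phi_2$, integrate $\epsilon_n\frac d{ds}[(f_n,\phi_1)(f_n,\phi_2)]$ over $I$, use (6.3), and let $n\to\infty$. This gives
$$(\mathcal CZ_0\phi_1,\phi_2)+(\mathcal C\phi_1,Z_0\phi_2)=0 .$$
The unitary group $U_t\phi=\phi\circ e^{tZ_0}$ preserves $C_c^\infty(\Omega)$. So $(\mathcal CU_t\phi_1,U_t\phi_2)$ is constant in $t$, and $\mathcal C$ commutes with $U_t$.

Each eigenspace of $\mathcal C$ with nonzero eigenvalue is therefore finite-dimensional and invariant under $U_t$. Its complexification is spanned by eigenfunctions of $Z_0$ that lie in the range of $\mathcal C$. By (a), these are functions of $H$. Hence $(1-\Pi)\mathcal C=0$, and
$$\int\|f-\Pi f\|_2^2\,d\pi=\operatorname{tr}\big((1-\Pi)\mathcal C\big)=0 .$$

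**Step 2: strong convergence.** Choose an orthonormal basis of $\operatorname{Ran}\Pi$ consisting of smooth compactly supported functions of $H$. Let $\Pi_k$ project onto the first $k$ of them. By Step 1,
$$\lim_{n\to\infty}\frac1{|I|}\int_I\|f_n-\Pi_kf_n\|_2^2\,ds=\int\|f-\Pi_kf\|_2^2\,d\pi\longrightarrow0\qquad(k\to\infty).$$
By (6.3), for fixed $k$ the maps $s\mapsto\Pi_kf_n(s)$ are uniformly Lipschitz. The Arzelà–Ascoli theorem and a diagonal argument in $k$, $I$ and $\chi$ now give a function $\bar u$ such that
$$u_n\to\bar u(s,H)\qquad\text{in }L^2_{\rm loc}((0,\infty)\times\Omega).$$

**Step 3: the limit.** Put $\bar q=\rho\bar u$, $\bar b=\langle DH\rangle$ and $h_0=H(x_0)$. Then $\bar q\ge0$ and $\int_J\bar q(s,h)\,dh\le1$. For $\varphi\in C_c^\infty(J)$, pass to the limit in Dynkin's formula for $\varphi(H)$. The bound on the total mass controls the times near $0$. For almost every $s$ we obtain
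$$\int_J\bar q(s)\varphi=\varphi(h_0)+\int_0^s\!\!\int_J\bar q\,(a\varphi''+\bar b\varphi').$$
Since $a>0$, the function $\bar q$ is smooth for $s>0$.

Choose an open interval $J'$ with $H(K)\subset J'\Subset J$. Extend $a$ and $\bar b$ from $J'$ to smooth functions on $\mathbb R$ that are constant near infinity, with $a>0$. Let $k_s(h_0,h)$ be the transition density of $a\partial_h^2+\bar b\partial_h$.

Extend $\bar q(s,h)-k_s(h_0,h)$ by zero to $s\le0$. The initial masses cancel, so this is a distributional solution of $\partial_sw=(aw)''-(\bar bw)'$ on $(-1,2)\times J'$. Its $L^1$ norm is at most $4$. By interior parabolic regularity, it is bounded on $[0,1]\times H(K)$ by a constant depending only on $K$.

The classical parametrix expansion [Fr, Chapter 1] gives
$$\Big|k_s(h_0,h)-\frac{e^{-(h-h_0)^2/(4a(h_0)s)}}{\sqrt{4\pi a(h_0)s}}\Big|\le Cs^{-1/4}\qquad(0<s\le1).$$
Consequently
$$|\bar u(\theta,H(y))-\Gamma_\theta(x_0,y)|\le C_K\theta^{-1/4}\qquad(y\in K), \tag{6.4}$$
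where $C_K$ does not depend on the chosen sequences.

**Step 4: uniform convergence.** Let $T=\theta/\epsilon_n$, let $\chi=\varphi(H)$ be a cutoff equal to $1$ on $K$, and let $Q=(T/2,2T)\times\{\chi>0\}$. Put
$$d_n(t,y)=p_t^{\epsilon_n}(x_n,y)-\bar u(\epsilon_nt,H(y)).$$
On $Q$ we have $|d_n|\le C$ and, since $Z_0H=0$, $|\mathcal Ad_n|\le C\epsilon_n$. By Step 2, $\int_Qd_n^2\,d\nu\to0$. Constants in this step may depend on $\theta$.

For $\lambda\ge1$, (2.1) shows that $w=e^{\pm\lambda d_n}$ satisfies $\mathcal Aw\le C\lambda\epsilon_nw$. Proposition 3.1, with a fixed admissible $p\ge2$, gives
$$\limsup_n\ \sup_Ke^{\pm p\lambda d_n(T,\cdot)}\le C\lambda^N\lim_n\int_Qe^{\pm p\lambda d_n}\,d\nu\le C'\lambda^N .$$
Thus $\limsup_n\sup_K|d_n(T,\cdot)|\le\log(C'\lambda^N)/(p\lambda)$. Letting $\lambda\to\infty$ shows that $u_n(\theta,\cdot)\to\bar u(\theta,H)$ uniformly on $K$. The sequences $\epsilon_n$ and $x_n$ were arbitrary and $\Gamma_\theta$ is continuous, so (6.4) proves (6.1). ∎

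### 6.2 (c) implies (a) when $Z=\sum_jb_jZ_j$

Let $f$ be an eigenfunction as in (a), normalized so that $|f|\le1$. Choose a cutoff $\chi=\varphi(H)$, where $\varphi\in C_c^\infty(J;[0,1])$ equals $1$ near $H(\operatorname{supp}f)$. Put $\theta=\theta_\epsilon$ and $T=\theta/\epsilon$. We first prove that
$$\mathcal I:=\int\chi(x)\int P_T(x,dy)\,\big|e^{-i\omega T}f(y)-f(x)\big|^2\,dm(x)\le C\theta. \tag{6.5}$$

Let $\psi$ be smooth and supported in $\{\chi=1\}$, with $|\psi|\le1$. Put
$$v(t)=e^{-i\omega t}P_t\psi,\qquad \mathcal E=\epsilon\int_0^T\!\!\int\chi|\nabla v|^2.$$
We have $|v|\le1$ and $\partial_t|v|^2=L_\epsilon|v|^2-2\epsilon|\nabla v|^2$. Also $L_\epsilon^*\chi=\epsilon D^*\chi$. Hence
$$\int\chi|v(T)|^2+2\mathcal E\le\|\psi\|_2^2+C\theta,\qquad \int\chi P_T|\psi|^2\le\|\psi\|_2^2+C\theta. \tag{6.6}$$

Since $Z_0f=i\omega f$ and $Z=\sum_jb_jZ_j$,
$$\frac d{dt}\int v\bar f=\epsilon\int(Dv)\bar f=\epsilon\sum_{j\ge1}\int(Z_jv)\big(Z_j^*\bar f-b_j\bar f\big).$$
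The functions $Z_j^*\bar f-b_j\bar f$ lie in $L^2$ and are supported in $\{\chi=1\}$. By the Cauchy–Schwarz inequality,
$$\operatorname{Re}\int v(T)\bar f\ge\operatorname{Re}\int\psi\bar f-C\sqrt{\theta\mathcal E}. \tag{6.7}$$
Combining (6.6) and (6.7),
$$0\le\int\chi|v(T)-f|^2\le\|\psi-f\|_2^2+C\theta+C\sqrt{\theta\mathcal E}-2\mathcal E .$$
Therefore $\mathcal E\le\|\psi-f\|_2^2+C\theta$.

Let $\psi\to f$ almost everywhere. Because $P_T$ has a density, (6.6) and (6.7) become
$$\int\chi P_T|f|^2\le\|f\|_2^2+C\theta,\qquad \operatorname{Re}\int e^{-i\omega T}(P_Tf)\bar f\ge\|f\|_2^2-C\theta .$$
Expanding the square in $\mathcal I$ and using $P_T1\le1$ proves (6.5).

Now apply (c) with $K=\operatorname{supp}\chi$. For $x\in K$, the set $S_x=\{y\in K:|H(y)-H(x)|\le\sqrt\theta\}$ is a union of level sets of $H|_\Omega$. Hence
$$\int_{S_x}|f-z|^2\ge\int_{S_x}|f-\Pi f|^2\qquad\text{for every }z\in\mathbb C.$$
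If $y\in\operatorname{supp}(f-\Pi f)$ and $\theta$ is small, the set of $x$ with $\chi(x)=1$ and $y\in S_x$ has measure at least $\sqrt\theta/C$. By (c) and Fubini's theorem, for small $\epsilon$,
$$\mathcal I\ge C^{-1}\sqrt\theta\,\|f-\Pi f\|_2^2 .$$
With (6.5), this gives $\|f-\Pi f\|_2^2\le C\sqrt{\theta_\epsilon}\to0$. So $f$ is a function of $H$. ∎
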